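\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Tan}{\mathsf{Tan}}
\newcommand{\Dim}{\mathsf{dim}\,}
\newcommand{\TestF}{\mathrm{TestF}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Upper Ahlfors regularity]{Upper Ahlfors regularity and regular sets on $\RCD$ spaces}
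\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $\RCD^*(K,N)$ space of essential dimension $n$ satisfies $m(B_r(x))\leq Cr^n$ at every point, locally uniformly. Hence the $k$-regular set has full measure as soon as one point has $\R^k$ among its tangent cones and satisfies $m(B_r(x))\neq O(r^{k+1})$. An example shows that the second assumption cannot be dropped. We also prove that the density of $m$ exists at every regular point and is positive outside a set of codimension two, and we determine when the dimension is preserved under the measured Gromov-Hausdorff convergence.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Cheeger and Colding \cite{CC1,CC3} describes a Ricci limit space through its regular sets $\calR_k$, which consist of the points where every tangent cone is $\R^k$. Colding and Naber \cite{CN} showed that one of these sets carries the whole measure. The same holds on an $\RCD^*(K,N)$ space $(X,d,m)$, by the work of Mondino and Naber \cite{MN} and of Bru\`e and Semola \cite{BS}. The integer $n$ with $m(X\setminus\calR_n)=0$ is called the (essential) dimension and is denoted by $\Dim X$. Throughout the paper $K\in\R$ and $N\in(1,\infty)$, the measure has full support, and $X$ is not a point.

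These results concern almost every point. Kitabeppu \cite{Kit} found that a single point already carries information: if $\calR_k\neq\emptyset$, then $m(\bigcup_{i\geq k}\calR_i)>0$, that is, $k\leq\Dim X$ (see \cite{KaLi} for Ricci limit spaces). The opposite inequality was proved for $k=1$ in \cite{KL}, and recently for all $k$ by Ren \cite{Ren}. Ren's theorem is stated for Ricci limit spaces, and its proof is carried out on $\RCD$ spaces. That proof uses that the space looks Euclidean at all small scales around the point, which leaves the following question.

\begin{quest}\label{quest}
Does $\R^k\in\Tan(X,x)$ imply $k=\Dim X$? If not, what restriction does $\Dim X$ impose at an arbitrary, possibly singular, point?
\end{quest}

The answer to the first part is negative. Our main theorem answers the second part by a volume bound. With $n=\Dim X$, put
\begin{gather*}
 V(x,r):=\frac{m(B_r(x))}{\omega_nr^n},\qquad \theta(x):=\lim_{r\to0}V(x,r),\\
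 \Theta(x,r):=\exp\fint_{B_r(x)}\log\theta\,dm.
\end{gather*}
The limit $\theta$ is known to exist in $(0,\infty)$ almost everywhere.

\begin{thm}[Corollary \ref{cor:log}, Propositions \ref{prop:bishop} and \ref{prop:mono}]\label{thm:main}
Let $(X,d,m)$ be an $\RCD^*(K,N)$ space of dimension $n$. There is $C=C(K,N)$ such that, for every $x\in X$ and $0<r\leq R\leq1$,
\begin{gather}
 \fint_{B_r(x)}|\log\theta-\log\Theta(x,r)|^2\,dm\leq C,\label{eq:main1}\\
 V(x,r)\leq C\,\Theta(x,r),\qquad V(x,r)\leq C\,\frac{\Theta(x,R)^2}{V(x,R)}.\label{eq:main2}
\end{gather}
In particular, for every bounded set $A\subset X$ there is $C_A<\infty$ such that
\begin{equation}\label{eq:ahlfors}
 m(B_r(x))\leq C_A\,r^n\qquad\text{for all }x\in A,\ 0<r\leq1.
\end{equation}
\end{thm}

The exponent $n$ in \eqref{eq:ahlfors} is attained at almost every point. For non-collapsed spaces \eqref{eq:ahlfors} follows from the Bishop inequality \cite{DPG}. In general it does not follow from a bound on $\theta$, because $\calH^n(B_r(x)\cap\calR_n)$ can be infinite, as in the examples of Pan and Wei \cite{PW}. Theorem \ref{thm:main} strengthens the results of Kitabeppu and Ren to the following criterion.

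\begin{cor}\label{cor:main}
Let $k\geq1$ be an integer. Then $m(X\setminus\calR_k)=0$ if and only if there is a point $x\in X$ such that
\begin{enumerate}
 \item[(a)] some tangent cone at $x$ has dimension at least $k$, and
 \item[(b)] $\limsup_{r\to0}r^{-k-1}m(B_r(x))=\infty$.
\end{enumerate}
Both conditions hold if all tangent cones at $x$ are $\epsilon(N)$-close to $\R^k$ in the pointed Gromov-Hausdorff distance. They also hold if all tangent cones at $x$ are $k$-dimensional $\RCD^*(0,N')$ spaces with $N'<k+1$.
\end{cor}

\begin{rem}
The space $\R^{k+1}$ shows that positivity of the upper limit in (b) is not enough. Moreover (b) cannot be omitted even if $\R^k\in\Tan(X,x)$. For each $k\geq3$, Proposition \ref{prop:ex1} gives a space of dimension $k+2$ with such a point. We do not decide the first part of Question \ref{quest} for $k=1,2$.
\end{rem}

Next we determine which subsets of the regular set have positive measure.

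\begin{thm}[Propositions \ref{prop:exist}, \ref{prop:zero} and \ref{prop:ex2}]\label{thm:regular}
Let $n=\Dim X$. The limit $\theta(x)\in[0,\infty)$ exists at every $x\in\calR_n$, and
\[
 \dim_H\{x\in\calR_n\;;\;\theta(x)=0\}\leq\max\{n-2,0\}.
\]
This bound is attained for every $n\geq3$. In particular, a Borel set $A\subset\calR_n$ satisfies $m(A)>0$ if and only if $\calH^n(A)>0$.
\end{thm}

Kitabeppu also proved that the dimension is lower semicontinuous. Our last theorem characterizes the case of equality. It is a counterpart of the dichotomy between collapse and volume convergence in \cite{DPG}. See \cite{HZ} for a continuity result on Hausdorff measures of collapsed spaces.

\begin{thm}\label{thm:conv}
Let $(X_i,d_i,m_i,x_i)$ be $\RCD^*(K,N)$ spaces of dimension $n$ converging to $(X_\infty,d_\infty,m_\infty,x_\infty)$ in the pointed measured Gromov-Hausdorff sense.
\begin{enumerate}
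 \item If $\Dim X_\infty<n$, then $\Theta_i(x_i,1)\to\infty$.
 \item If $\Dim X_\infty=n$, then $\Theta_i(x_i,1)\to\Theta_\infty(x_\infty,1)$. More generally, for $y_i\to y$, $R>0$ and every Lipschitz function $F:\R\to\R$,
 \[
  \int_{B_R(y_i)}F(\log\theta_i)\,dm_i\longrightarrow\int_{B_R(y)}F(\log\theta_\infty)\,dm_\infty.
 \]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} comes from two entropy inequalities which point in opposite directions. One of them, Proposition \ref{prop:mono}, is the monotonicity of the Perelman--Ni entropy \cite{Ni} corrected by the heat flow of $2\log\theta$. This corrected entropy is due to Ren \cite{Ren}, who uses a localized form of it. The fact that $\log\theta\in L^2_{loc}$ and the identity \eqref{eq:ibp} are also proved in \cite{Ren}, and a local upper bound for $\theta$ is implicit there. We reprove these facts because we need constants depending only on $K$ and $N$. The additional ingredients are the scale invariant estimate of Proposition \ref{prop:osc} and the other inequality, Proposition \ref{prop:bishop}. The latter adapts Bamler's estimate for the Nash entropy \cite{Bam}. The point is that the dimension enters it only through a trace, so that it holds with $n$ in place of $N$.
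\end{rem}

\section{Preliminaries}

Let $(X,d,m)$ be an $\RCD^*(K,N)$ space. We may assume $K\leq0$. Then $(X,d/r,cm)$ is again $\RCD^*(K,N)$ for $r\leq1$ and $c>0$. The letter $C$ denotes constants depending only on $K$ and $N$, and $F_B$ is the mean of a function $F$ on $B$. We use freely the Bishop-Gromov and Poincar\'e inequalities, the compactness and stability of the $\RCD^*(K,N)$ condition, and the splitting theorem \cite{Gsplit}. Convergence of spaces is pointed measured Gromov-Hausdorff convergence.

\subsection{Second order calculus}
Write $\Gamma(f,g)=\langle\nabla f,\nabla g\rangle$ and $\Ch(f)=\frac12\int|\nabla f|^2dm$. The set $\TestF(X)$ of bounded Lipschitz $f\in\calD(\Delta)$ with $\Delta f\in W^{1,2}$ is an algebra. It is dense in $\calD(\Delta)$ and is stable under composition with smooth functions vanishing at $0$. By \cite{Sav,Gnon}, every $u\in\calD(\Delta)$ has a Hessian, and
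\begin{equation}\label{eq:hess}
 \int|\Hess u|^2\,dm\leq\int\big((\Delta u)^2+|K||\nabla u|^2\big)\,dm.
\end{equation}
On test functions the Hessian obeys the Leibniz and chain rules, and
\begin{equation}\label{eq:hessdef}
 2\Hess u(\nabla f,\nabla g)=\Gamma(f,\Gamma(u,g))+\Gamma(g,\Gamma(u,f))-\Gamma(u,\Gamma(f,g)).
\end{equation}
For $u,\rho\in\TestF(X)$ with $\rho\geq0$, and for $\epsilon\geq0$, the improved Bochner inequality reads
\begin{multline}\label{eq:bochner}
 \int\Big(\frac12|\nabla u|^2\Delta\rho-(\rho+\epsilon)\Gamma(u,\Delta u)\Big)dm\\
 \geq\int(\rho+\epsilon)\big(|\Hess u|^2+K|\nabla u|^2\big)dm.
\end{multline}

\subsection{Geodesics}\label{sub:geo}
Let $z\in B:=B_1(x)$ and $d_z:=d(z,\cdot)$. The Laplacian comparison \cite{Gdiff} gives $\Delta d_z^2\leq C$ weakly on $B_{10}(x)$. For almost every $y\in B$ there is a unique geodesic $\gamma^{y,z}:[0,1]\to X$ from $y$ to $z$. For $t\leq1/2$, the image of $m|_B$ under $y\mapsto\gamma^{y,z}_t$ is at most $Cm$ \cite{GRS}. For a locally Lipschitz function $F$, the first order differentiation formula \cite{Gsplit,Gnon} gives
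\begin{equation}\label{eq:first}
 \frac{d}{dt}F(\gamma^{y,z}_t)=-\Gamma\Big(F,\frac{d_z^2}{2(1-t)}\Big)(\gamma^{y,z}_t)\quad\text{for a.e. }(y,t).
\end{equation}

\subsection{Regular sets and splitting maps}

\begin{thm}[\cite{MN,BS,AHT,GP}]\label{thm:structure}
Let $n=\Dim X$, and let $\calR_n^*$ be the set of $x\in\calR_n$ at which $\theta(x)$ exists in $(0,\infty)$. Then $m=\theta\,\calH^n|_{\calR_n^*}$. The tangent module has constant dimension $n$.
\end{thm}

Since gradients of test functions generate the tangent module, almost all of $X$ is covered by countably many Borel sets on each of which $n$ such gradients form a basis. We assign dimension $0$ to a one-point limit space.

\begin{thm}[\cite{Kit}]\label{thm:lsc}
If $\RCD^*(K,N)$ spaces $X_i$ converge to $X_\infty$, then $\Dim X_\infty\leq\liminf_i\Dim X_i$.
\end{thm}

Let $(X_i,x_i)$ be pointed $\RCD^*(K_i,N)$ spaces with $K_i\to0$. A \emph{splitting sequence} is a sequence of uniformly Lipschitz harmonic maps $u_i:B_{R_i}(x_i)\to\R^n$, with $R_i\to\infty$ and $u_i(x_i)=0$, such that the matrices $A_i:=(\Gamma(u_i^a,u_i^b))_{a,b}$ satisfy
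\[
 \fint_{B_R(x_i)}\big(|A_i-I|+|\Hess u_i|^2\big)dm_i\to0\quad\text{for every }R>0.
\]

\begin{thm}[\cite{BPS}, see also {\cite[Section 2]{DSZZ}}]\label{thm:split}
If $X_i$ converges to $\R^n$, then a splitting sequence exists. Conversely, given a splitting sequence, a subsequence of the normalized spaces converges to a product $\R^n\times Y$, and $u_i$ converges locally uniformly to the projection onto $\R^n$.
\end{thm}

If $\Dim X_i=n$, then $Y$ is a point by Theorem \ref{thm:lsc}.

\subsection{The heat flow}
Let $h_t$ be the heat flow and $p_t$ its kernel. Both $p_t(x,\cdot)$ and $\Delta p_t(x,\cdot)$ are test functions. For $0<t\leq2$ we have (\cite{JLZ}, see also \cite[Section 2]{BGHZ})
\begin{equation}\label{eq:gauss}
\begin{gathered}
 p_t(x,\cdot)\geq\frac{e^{-d_x^2/3t}}{C\,m(B_{\sqrt t}(x))},\\
 p_t(x,\cdot)+\sqrt t\,|\nabla p_t(x,\cdot)|+t\,|\Delta p_t(x,\cdot)|\leq\frac{Ce^{-d_x^2/5t}}{m(B_{\sqrt t}(x))}.
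\end{gathered}
\end{equation}
For $f\in L^2$, the reverse Poincar\'e inequality \cite{AGS} implies
\begin{equation}\label{eq:reverse}
 |\nabla h_tf|^2\leq\Big(\frac1{2t}+|K|\Big)h_t(f^2)\quad m\text{-a.e.}
\end{equation}
By Stein's maximal theorem, $\sup_t|h_tf|\in L^2$, and $h_tf\to f$ almost everywhere as $t\to0$.

We use two approximations of $\log\theta$, the second of which is the Nash entropy:
\begin{align*}
 L_t(x)&:=-\log p_t(x,x)-\frac n2\log(4\pi t),\\
 \calN_t(x)&:=-\int p_t(x,\cdot)\log p_t(x,\cdot)\,dm-\frac n2\log(4\pi et).
\end{align*}
By \eqref{eq:gauss}, $L_t$ is locally Lipschitz and
\begin{equation}\label{eq:LNV}
 |L_t(x)-\log V(x,\sqrt t)|+|\calN_t(x)-\log V(x,\sqrt t)|\leq C\qquad(0<t\leq1).
\end{equation}
The left-hand side vanishes on $(\R^n,c\calL^n)$. Heat kernels converge along convergent sequences of spaces \cite[Theorem 3.3]{AHT}, and \eqref{eq:gauss} controls their tails. Hence the left-hand side of \eqref{eq:LNV} tends to $0$ as $t\to0$ at each $x\in\calR_n$. In particular $L_t$ and $\calN_t$ tend to $\log\theta$ almost everywhere.

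\section{The logarithm of the density}

We first estimate the derivative of $L_s$ along gradient fields. The computation is a version, on the diagonal, of the commutator estimates in \cite{AT,BS}.

\begin{lem}\label{lem:comm}
Let $u\in\TestF(X)$ and $0<s\leq1$. For almost every $y$ and every $c\in\R$,
\begin{equation}\label{eq:comm}
 |\Gamma(L_s,u)(y)-c|\leq C\int_0^sh_\tau\big(|\Hess u|+|\Delta u-c|\big)(y)\,\frac{d\tau}{\sqrt{s\tau}}.
\end{equation}
Consequently, for every $u\in\calD(\Delta)$,
\begin{equation}\label{eq:commL2}
 \|\Gamma(L_s,u)\|_{L^2}\leq C\big(\|\Delta u\|_{L^2}+\|\nabla u\|_{L^2}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $q(y):=p_s(y,y)=\int p_{s/2}(y,z)^2dm(z)$. For $0<\tau\leq s/2$ let
\[
 g:=p_\tau(y,\cdot),\qquad f:=p_{s-\tau}(y,\cdot),\qquad F_\tau(y):=\int g\,\Gamma(u,f)\,dm.
\]
By the semigroup property,
\[
 F_\tau(y)=\int p_{s/2}(y,z)\,h_\tau\big[\Gamma(u,p_{s/2-\tau}(z,\cdot))\big](y)\,dm(z).
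\]
For each $z$, the function $h_\tau[\cdots]$ tends to $\Gamma(u,p_{s/2}(z,\cdot))$ in $L^2$ as $\tau\to0$. By \eqref{eq:gauss} and dominated convergence,
\begin{equation}\label{eq:F0}
 F_\tau\to\tfrac12\Gamma(u,q)=-\tfrac12q\,\Gamma(L_s,u)\quad\text{in }L^2_{loc}.
\end{equation}
At the other end $f=g$, so that $F_{s/2}(y)=-\frac12\int p_{s/2}(y,\cdot)^2\Delta u\,dm$. By \eqref{eq:gauss}, $p_{s/2}(y,\cdot)^2\leq Cq(y)p_\sigma(y,\cdot)$ for all $\sigma\in[5s/6,s]$. For these $\sigma$ we get
\begin{equation}\label{eq:F1}
 |F_{s/2}(y)+\tfrac12cq(y)|\leq Cq(y)\,h_\sigma(|\Delta u-c|)(y).
\end{equation}
Integrating by parts and using \eqref{eq:hessdef}, we find
\begin{align*}
 \partial_\tau F_\tau(y)&=\int\big(\Delta g\,\Gamma(u,f)-g\,\Gamma(u,\Delta f)\big)dm\\
 &=\int\big(\Delta g\,\Gamma(u,f)+\Delta f\,\Gamma(u,g)+g\,\Delta f\,\Delta u\big)dm\\
 &=-2\int\Hess u(\nabla f,\nabla g)\,dm+\int\Delta u\,\big(\Gamma(f,g)+g\Delta f\big)dm.
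\end{align*}
Since $\int(\Gamma(f,g)+g\Delta f)dm=0$, we may replace $\Delta u$ by $\Delta u-c$ in the last term. By \eqref{eq:gauss} we have $\sqrt s|\nabla f|+s|\Delta f|\leq Cq(y)$ and $g+\sqrt\tau|\nabla g|\leq Cp_{2\tau}(y,\cdot)$. Therefore
\[
 |\partial_\tau F_\tau(y)|\leq\frac{Cq(y)}{\sqrt{s\tau}}\,h_{2\tau}\big(|\Hess u|+|\Delta u-c|\big)(y).
\]
Integration over $(0,s/2)$, together with \eqref{eq:F0} and \eqref{eq:F1}, gives \eqref{eq:comm}. Taking $c=0$ and using \eqref{eq:hess}, we obtain \eqref{eq:commL2} for test functions. The general case follows by density.
\end{proof}

The limit as $s\to0$ is identified by a quadratic change of the test function, in the manner of Bakry and Savar\'e \cite{Sav}.

\begin{lem}\label{lem:limit}
For $u\in\TestF(X)$, we have $\Gamma(L_s,u)\to\Delta u-\tr\Hess u$ in $L^2$ as $s\to0$.
\end{lem}

\begin{proof}
Fix a sequence $s\to0$. Put
\[
 E_s(u):=\Gamma(L_s,u)-\Delta u+\tr\Hess u,\qquad E(u):=\limsup|E_s(u)|.
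\]
Letting $s\to0$ in \eqref{eq:comm} for all rational $c$ shows that
\begin{equation}\label{eq:E}
 E(u)\leq C|\Hess u|\quad m\text{-a.e., for every }u\in\TestF(X).
\end{equation}
The map $E_s$ is linear. It satisfies $E_s(vw)=vE_s(w)+wE_s(v)$, because the terms $2\Gamma(v,w)$ in $\Delta(vw)$ and in $\tr\Hess(vw)$ cancel.

Let $v_1,\dots,v_n$ be test functions whose gradients form a basis on a Borel set $A$. For rational $a_{ij}=a_{ji}$ and $c_i$, apply \eqref{eq:E} to the functions $v_j$ and to
\[
 u+\sum_{i,j}a_{ij}\big((v_i-c_i)(v_j-c_j)-c_ic_j\big).
\]
This gives
\[
 E(u)\leq C\Big|\Hess u+2\sum_{i,j}a_{ij}\,dv_i\otimes dv_j\Big|+C\sum_{i,j}|a_{ij}||v_i-c_i||\Hess v_j|.
\]
Outside one null set this holds for all rational parameters, and hence for all real ones. At almost every point of $A$ the parameters can be chosen so that the right-hand side is zero. Thus $E(u)=0$ almost everywhere. Finally, \eqref{eq:comm} and the maximal theorem dominate $E_s(u)$ in $L^2$.
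\end{proof}

Estimate \eqref{eq:commL2} controls only directional derivatives, and it does not apply to $d_z^2$. We will replace $d_z^2$ by the solution of a double obstacle problem, as Gigli and Mosconi do for Kantorovich potentials. We include a proof of the form of their Lewy--Stampacchia inequality that we need.

\begin{lem}[cf.\ \cite{GM}]\label{lem:obstacle}
Let $\varphi\leq\psi$ be Lipschitz functions with bounded support. Assume that $\Delta\varphi\geq-a$ and $\Delta\psi\leq b$ weakly, where $a,b\geq0$. Then there is $\eta\in\calD(\Delta)$ with $\varphi\leq\eta\leq\psi$ and $-a\leq\Delta\eta\leq b$.
\end{lem}

\begin{proof}
Let $\eta$ minimize $\Ch$ among the functions between $\varphi$ and $\psi$. For $w\in W^{1,2}$ with bounded support, put $\bar w:=\max\{\varphi,\min\{w,\psi\}\}$. By convexity and locality,
\begin{align*}
 \Ch(w)&\geq\Ch(\bar w)+\int\Gamma(\psi,(w-\psi)^+)\,dm-\int\Gamma(\varphi,(\varphi-w)^+)\,dm\\
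 &\geq\Ch(\eta)-b\int(w-\psi)^+dm-a\int(\varphi-w)^+dm.
\end{align*}
Take $w=\eta+\epsilon v$ and let $\epsilon\downarrow0$. We obtain $\int\Gamma(\eta,v)dm\geq-b\int v^+dm-a\int v^-dm$ for every $v\in W^{1,2}$ with bounded support. Since $\eta$ has bounded support, the assertion follows.
\end{proof}

\begin{prop}\label{prop:osc}
For $0<s\leq1$, the function $F=L_s$ satisfies
\begin{equation}\label{eq:bmo}
 \fint_{B_r(x)}|F-F_{B_r(x)}|^2\,dm\leq C\qquad\text{for all }x\in X,\ 0<r\leq1.
\end{equation}
\end{prop}

\begin{proof}
For $s\geq r^2$ this follows from \eqref{eq:LNV} and the doubling property. Otherwise we rescale and assume $r=1$. Put $B:=B_1(x)$ and fix $z\in B$.

\smallskip
\underline{Step 1: A regular potential.} For $0<t\leq1/2$ define
\[
 \varphi(w):=\max_{y\in\overline B}\Big(\frac{d(y,z)^2}{2}-\frac{d(y,w)^2}{2t}\Big)^+,\qquad \psi:=\frac{\chi\,d_z^2}{2(1-t)}.
\]
Here $\chi$ is a cut-off function as in \cite{MN}: it takes values in $[0,1]$, equals $1$ on $B_3(x)$, vanishes outside $B_6(x)$, and satisfies $|\nabla\chi|+|\Delta\chi|\leq C$. The function $\varphi$ vanishes outside $B_3(x)$. We have
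\[
 d(y,z)^2\leq\frac{d(y,w)^2}{t}+\frac{d(w,z)^2}{1-t},
\]
with equality if $w$ is the point at time $t$ of a geodesic from $y$ to $z$. Let $E_t$ be the compact set of all such points with $y\in\overline B$. Then $\varphi\leq\psi$, and $\varphi=\psi=d_z^2/(2(1-t))$ on $E_t$.

The Laplacian comparison gives $\Delta\psi\leq C$. It also gives $\Delta\varphi\geq-C/t$, since such a lower bound is preserved by finite maxima and by weak limits in $W^{1,2}$. Let $\eta_t$ be the function given by Lemma \ref{lem:obstacle}, so that $-C/t\leq\Delta\eta_t\leq C$. It vanishes outside $B_6(x)$, and so $\int\Delta\eta_t\,dm=0$. Hence
\[
 \|\Delta\eta_t\|_{L^1}=2\int(\Delta\eta_t)^+dm\leq Cm(B),\qquad\|\Delta\eta_t\|_{L^2}^2\leq\frac Ct\,m(B).
\]
Also $\|\nabla\eta_t\|_{L^2}^2\leq\|\eta_t\|_{L^\infty}\|\Delta\eta_t\|_{L^1}\leq Cm(B)$. By locality of the gradient and \eqref{eq:commL2},
\begin{equation}\label{eq:Et}
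 \int_{E_t}\Gamma\Big(L_s,\frac{d_z^2}{2(1-t)}\Big)^2dm=\int_{E_t}\Gamma(L_s,\eta_t)^2dm\leq\frac Ct\,m(B).
\end{equation}

\smallskip
\underline{Step 2: Integration along geodesics.} Combine \eqref{eq:first}, Minkowski's inequality, the bound on the image measures in Subsection \ref{sub:geo}, and \eqref{eq:Et}. We obtain
\[
 \Big(\fint_B|L_s(y)-L_s(\gamma^{y,z}_{1/2})|^2\,dm(y)\Big)^{1/2}\leq C\int_0^{1/2}\frac{dt}{\sqrt t}\leq C.
\]
For almost every pair $(y,z)$ we have $\gamma^{y,z}_{1/2}=\gamma^{z,y}_{1/2}$. Averaging in $z$ and exchanging the two variables gives $\fint_B\fint_B|L_s(y)-L_s(z)|^2\,dm\,dm\leq C$.
\end{proof}

Let $F$ satisfy \eqref{eq:bmo}, and let $r\leq1$. A chain of balls along a geodesic gives the first of the estimates
\begin{equation}\label{eq:chain}
\begin{gathered}
 |F_{B_r(y)}-F_{B_r(x)}|\leq C\Big(1+\frac{d(x,y)}r\Big),\\
 h_{r^2}\big(|F-F_{B_r(x)}|^2\big)(x)\leq C.
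\end{gathered}
\end{equation}
Covering by balls of radius $r$, we deduce that $\int_{B_{jr}(x)}|F-F_{B_r(x)}|^2dm\leq Ce^{Cj}m(B_r(x))$ for $j\geq1$. Thus $F$ is square integrable against every Gaussian weight, and \eqref{eq:gauss} gives the second estimate.

\begin{cor}\label{cor:log}
The function $F=\log\theta$ belongs to $L^2_{loc}$ and satisfies \eqref{eq:bmo} and \eqref{eq:chain}. For $x\in X$ and $0<t\leq1$,
\begin{equation}\label{eq:b}
 b_t(x):=h_t(\log\theta)(x)=\lim_{s\to0}h_t\calN_s(x),\qquad|b_t(x)-\log\Theta(x,\sqrt t)|\leq C.
\end{equation}
For $u\in\TestF(X)$ and every Lipschitz function $\chi$ with bounded support,
\begin{equation}\label{eq:ibp}
 \int\log\theta\,\big(\chi\Delta u+\Gamma(\chi,u)\big)dm=\int\chi\,(\tr\Hess u-\Delta u)\,dm.
\end{equation}
\end{cor}

\begin{proof}
Let $B$ be a ball of radius at most $1$. By Proposition \ref{prop:osc}, $|L_s-(L_s)_B|\leq C$ on three quarters of $B$. Since $L_s$ converges in measure on $B$ to the finite function $\log\theta$, the means $(L_s)_B$ stay bounded as $s\to0$. Hence $L_s$ is bounded in $L^2(B)$ and converges to $\log\theta$ in $L^1(B)$. By Fatou's lemma \eqref{eq:bmo} passes to the limit.

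By \eqref{eq:chain} and \eqref{eq:LNV}, $\calN_s$ stays bounded in $L^2(p_t(x,\cdot)m)$ as $s\to0$. Since it converges almost everywhere, we get the limit in \eqref{eq:b}. The inequality in \eqref{eq:b} follows from \eqref{eq:chain}. Finally, let $s\to0$ in
\[
 \int L_s\big(\chi\Delta u+\Gamma(\chi,u)\big)dm=-\int\chi\,\Gamma(L_s,u)\,dm
\]
and use Lemma \ref{lem:limit} to obtain \eqref{eq:ibp}.
\end{proof}

\section{The measure of a ball at an arbitrary point}

We begin with an entropy version of the Bishop inequality.

\begin{prop}\label{prop:bishop}
For every $x\in X$ and $0<t\leq1$, we have $\calN_t(x)\leq b_t(x)+n|K|t$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be a measurable orthonormal frame and fix $\tau\in(0,2]$. Let $k_i(y,z)$ be a jointly measurable version of $\langle\nabla p_\tau(z,\cdot),e_i\rangle(y)$. For $f\in C_c(X)$ and almost every $y$, \eqref{eq:reverse} gives
\[
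 \Big(\int k_i(y,z)f(z)\,dm(z)\Big)^2\leq\Big(\frac1{2\tau}+|K|\Big)\int f^2\,p_\tau(y,\cdot)\,dm.
\]
Let $f$ range over a countable dense family. By duality in $L^2(p_\tau(y,\cdot)m)$, we get $\int k_i(y,z)^2p_\tau(y,z)^{-1}dm(z)\leq\frac1{2\tau}+|K|$. Summation over $i$ yields
\begin{equation}\label{eq:fisher}
 \int\frac{|\nabla p_\tau(z,\cdot)|^2(y)}{p_\tau(z,y)}\,dm(z)\leq\frac n{2\tau}+n|K|\quad\text{for a.e. }y.
\end{equation}

Fix $0<s\leq1$ and $z\in X$, and put $\rho_\tau:=p_{s+\tau}(z,\cdot)$. Differentiate the function $\tau\mapsto h_{t-\tau}\big((\rho_\tau+\epsilon)\log(\rho_\tau+\epsilon)\big)(x)$, integrate over $(0,t)$, and let $\epsilon\downarrow0$. This gives
\[
 h_t(\rho_0\log\rho_0)(x)-(\rho_t\log\rho_t)(x)=\int_0^th_{t-\tau}\Big(\frac{|\nabla\rho_\tau|^2}{\rho_\tau}\Big)(x)\,d\tau.
\]
We integrate in $z$, which \eqref{eq:gauss} allows. By \eqref{eq:fisher}, the integral of the right-hand side is at most $\frac n2\log\frac{s+t}s+n|K|t$. Hence
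\[
 \calN_{t+s}(x)\leq h_t\calN_s(x)+n|K|t.
\]
Now let $s\to0$ and use \eqref{eq:b}.
\end{proof}

Fix $x\in X$ and write $\rho:=p_t(x,\cdot)$ and $\calI(t):=\int|\nabla\rho|^2\rho^{-1}dm$. By \eqref{eq:gauss}, $\calI$ is continuous, $t\calI(t)\leq C$ on $(0,1]$, and $\partial_t\calN_t(x)=\calI(t)-n/(2t)$. Put
\[
 \calW_t(x):=\partial_t\big(t\calN_t(x)\big)=\calN_t(x)+t\calI(t)-\frac n2.
\]

\begin{prop}[cf.\ \cite{Ren}]\label{prop:mono}
For every $x\in X$, the function $2b_t(x)-\calW_t(x)+C|K|t$ is nondecreasing on $(0,1]$.
\end{prop}

\begin{proof}
Let $u:=\log(1+\rho/\epsilon)\in\TestF(X)$ and
\[
 \calI_\epsilon:=\int(\rho+\epsilon)|\nabla u|^2dm=-\int u\,\Delta\rho\,dm.
\]
Since $\partial_tu=\Delta u+|\nabla u|^2$ and $\nabla\rho=(\rho+\epsilon)\nabla u$, inequality \eqref{eq:bochner} gives
\begin{align*}
 \calI_\epsilon'&=-\int\big(|\nabla u|^2+2\Delta u\big)\Delta\rho\,dm\\
 &\leq-2\int\rho\,|\Hess u|^2dm+2|K|\,\calI_\epsilon.
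\end{align*}
As $\epsilon\downarrow0$, $\calI_\epsilon$ increases to $\calI$, and $\Hess u$ tends almost everywhere to
\[
 H:=\rho^{-1}\Hess\rho-\rho^{-2}d\rho\otimes d\rho.
\]
By Fatou's lemma, $\int|H|^2\rho\,dm$ is locally integrable in $t$, and in the sense of distributions
\begin{equation}\label{eq:I}
 \calI'\leq-2\int|H|^2\rho\,dm+2|K|\,\calI.
\end{equation}

In particular $\Hess\rho\in L^1$ for almost every $t$. For such $t$, apply \eqref{eq:ibp} to $\rho$, with $1$-Lipschitz cut-off functions $\chi$ increasing to $1$. Using \eqref{eq:gauss} and $\int\Delta\rho\,dm=0$, we get
\[
 \partial_tb_t(x)=\int\log\theta\,\Delta\rho\,dm=\int\tr\Hess\rho\,dm=\calI+\int(\tr H)\rho\,dm.
\]
The tangent module has dimension $n$, so $|H+\frac1{2t}\mathrm{Id}|^2\geq0$ reads $-2t|H|^2\leq2\tr H+\frac n{2t}$. By \eqref{eq:I} we conclude that
\[
 \partial_t\calW_t(x)=2\calI-\frac n{2t}+t\calI'\leq2\partial_tb_t(x)+2|K|t\calI.
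\]
Since $t\calI\leq C$ and $2b_t(x)-\calW_t(x)$ is continuous in $t$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:main1} is contained in Corollary \ref{cor:log}. Let $t=r^2$ and $T=R^2$. Proposition \ref{prop:bishop} gives $\calN_t(x)\leq b_t(x)+C$. Using this together with Proposition \ref{prop:mono} and $|\calW-\calN|\leq C$, we obtain
\[
 \calN_t(x)\leq2b_t(x)-\calN_t(x)+C\leq2b_T(x)-\calN_T(x)+C.
\]
By \eqref{eq:LNV} and \eqref{eq:b}, these two bounds for $\calN_t(x)$ are \eqref{eq:main2}. On a bounded set, $\Theta(\cdot,1)$ is bounded above by \eqref{eq:chain} and $V(\cdot,1)$ is bounded away from zero. This proves \eqref{eq:ahlfors}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $n=\Dim X$. Condition (a) implies $n\geq k$ by Theorem \ref{thm:lsc}, and (b) implies $n<k+1$ by \eqref{eq:ahlfors}. Conversely, if $n=k$, then every point of $\calR_k^*$ satisfies (a) and (b).

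In the two special cases, every tangent cone $(Y,d_Y,m_Y,y)$ at $x$ satisfies
\[
 \Dim Y\geq k,\qquad m_Y(B_2(y))<2^{k+1}m_Y(B_1(y)).
\]
In the first case this follows, for small $\epsilon(N)$, from compactness, Theorem \ref{thm:lsc} and the splitting theorem. In the second case it follows from the Bishop-Gromov inequality. Since the rescalings of $X$ at $x$ are precompact, we get $\limsup_{r\to0}m(B_{2r}(x))/m(B_r(x))<2^{k+1}$. Iteration gives (b).
\end{proof}

\section{Dimension and density under convergence}

The following lemma, in the spirit of \cite{CC3}, carries the volume ratio from scale $1$ down to all scales at most points of an almost Euclidean ball.

\begin{lem}\label{lem:good}
Let $(X_i,d_i,m_i,x_i)$ be $\RCD^*(K_i,N)$ spaces of dimension $n$, with $K_i\to0$, converging to $(\R^n,d_E,c\calL^n,0)$. Let $0<\alpha\leq1$. There are functions $w_i\geq0$ with $\int_{B_2(x_i)}w_i\,dm_i\to0$ and numbers $\delta_i\to0$ with the following property for large $i$. If $y\in B_1(x_i)$ satisfies
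\begin{equation}\label{eq:good}
 \fint_{B_r(y)}w_i\,dm_i\leq r^{2\alpha-2}\quad\text{for all }r\in(0,1],
\end{equation}
then $|V_i(y,r)-c|\leq\delta_i$ for all $r\in(0,1]$.
\end{lem}

\begin{proof}
Take a splitting sequence $u_i$. Put $w_i:=\epsilon_i^{-2}|\Hess u_i|^2$, where $\epsilon_i\to0$ so slowly that $\int_{B_2(x_i)}w_i\,dm_i\to0$. It suffices to show that $V_i(y_i,\cdot)\to c$ uniformly on $(0,1]$ whenever, along a subsequence, the points $y_i$ satisfy \eqref{eq:good}.

We have $|\nabla A_i|\leq C|\Hess u_i|$. The Poincar\'e inequality and summation over dyadic scales give constant matrices $\bar A_i\to I$ with
\[
 \fint_{B_r(y_i)}|A_i-\bar A_i|\,dm_i\leq C_\alpha\epsilon_ir^\alpha\qquad(0<r\leq1/2).
\]
Replacing $u_i$ by $\bar A_i^{-1/2}(u_i-u_i(y_i))$, we may assume that $\bar A_i=I$ and $u_i(y_i)=0$. For any choice of $r_i\in(0,1]$, the maps $u_i/r_i$ then form a splitting sequence on $(X_i,d_i/r_i,y_i)$. By Theorems \ref{thm:split} and \ref{thm:lsc}, these spaces converge to $\R^n$ after normalization, and the maps converge to the identity.

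Fix $\phi\in C_c^\infty(B_1(0))$ with $\phi\geq0$ and $\int\phi\,d\calL^n=1$. Since $r_i$ was arbitrary, the following holds uniformly in $r\in(0,1]$ for large $i$. We have $|u_i|\geq3r/2$ on $B_{4r}(y_i)\setminus B_{2r}(y_i)$, and
\[
 Z_i(r):=r^{-n}\int_{B_{3r}(y_i)}\phi(u_i/r)\,dm_i=(1+o(1))V_i(y_i,r).
\]
Put $\xi(v):=\phi(v)v$. The restriction of $\xi^a(u_i/r)$ to $B_{3r}(y_i)$ has compact support, so the harmonicity of $u_i$ gives
\[
 \sum_{a,b}\int_{B_{3r}(y_i)}\partial_b\xi^a(u_i/r)\,A_i^{ab}\,dm_i=0.
\]
On the other hand, $rZ_i'(r)=-r^{-n}\int_{B_{3r}(y_i)}(\operatorname{div}\xi)(u_i/r)\,dm_i$. Hence, for $r\leq1/6$,
\[
 |rZ_i'(r)|\leq Cr^{-n}\int_{B_{3r}(y_i)}|A_i-I|\,dm_i\leq C_\alpha\epsilon_ir^\alpha Z_i(r).
\]
Thus the oscillation of $\log Z_i$ on $(0,1/6]$ tends to $0$. Since $V_i(y_i,\cdot)\to c$ uniformly on $[1/6,1]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
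(1) Suppose that $\Theta_i(x_i,1)$ is bounded along a subsequence. By \eqref{eq:main2} and \eqref{eq:chain}, the bound \eqref{eq:ahlfors} holds on $B_1(x_i)$ with a uniform constant, and so it holds on $B_1(x_\infty)$. Hence $X_\infty$ is not a point, and Theorem \ref{thm:structure} gives $\Dim X_\infty\geq n$.

(2) Let $z\in\calR_n^*(X_\infty)$, $z_i\to z$ and $c:=\theta_\infty(z)$. We claim that
\begin{equation}\label{eq:claim}
 \lim_{r\to0}\limsup_{i\to\infty}\fint_{B_r(z_i)}|\log\theta_i-\log c|\,dm_i=0.
\end{equation}
Suppose not. Then there are $r_j\to0$ and $i_j\to\infty$ along which these means stay away from $0$, and such that $(X_{i_j},d_{i_j}/r_j,r_j^{-n}m_{i_j},z_{i_j})$ converges to $(\R^n,d_E,c\calL^n,0)$. This rescaling does not change the density. Apply Lemma \ref{lem:good} with $\alpha=1$. By the weak type inequality for the maximal function, \eqref{eq:good} fails only on a set whose measure tends to $0$. So $\log\theta_{i_j}-\log c\to0$ in measure on the unit balls. By \eqref{eq:main1} these functions are then bounded in $L^2$, and therefore they tend to $0$ in $L^1$. This contradiction proves \eqref{eq:claim}.

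By \eqref{eq:claim}, \eqref{eq:main1} and \eqref{eq:chain}, the norms $\|\log\theta_i\|_{L^2(B_R(y_i))}$ are bounded. Let $\epsilon>0$. By the Vitali and Lebesgue theorems, finitely many disjoint closed balls $\overline B_r(z)\subset B_R(y)$, with $z\in\calR_n^*$, cover $B_R(y)$ up to measure $\epsilon$ and have the following property. Both the upper limit in \eqref{eq:claim} and $\fint_{B_r(z)}|\log\theta_\infty-\log\theta_\infty(z)|\,dm_\infty$ are smaller than $\epsilon$. On these balls and the corresponding balls of $X_i$, the two integrals in the statement differ by $O(\epsilon)$ for large $i$. The remaining sets contribute $O(\sqrt\epsilon)$ by the $L^2$ bound. Let $\epsilon\to0$.
\end{proof}

We now apply these results to blow-ups at a point $x\in\calR_n$. For $r_i\to0$, the spaces
\begin{equation}\label{eq:blowup}
 (X_i,d_i,m_i,x):=\Big(X,\frac d{r_i},\frac m{r_i^nV(x,r_i)},x\Big)
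\end{equation}
converge to $(\R^n,d_E,\calL^n,0)$, and their densities are $\theta_i=\theta/V(x,r_i)$.

\begin{prop}\label{prop:exist}
At every $x\in\calR_n$, the limit $\theta(x)$ exists in $[0,\infty)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:conv}, $\log\theta_i\to0$ in $L^1$ on every ball of fixed radius about $x$ in \eqref{eq:blowup}. The tails are controlled by \eqref{eq:chain} and \eqref{eq:gauss}, so $b_t(x)-\log V(x,\sqrt t)\to0$ as $t\to0$. We also know that $\calN_t(x)-\log V(x,\sqrt t)\to0$, and that $V(x,\sqrt\tau)/V(x,\sqrt t)\to1$ uniformly for $\tau\in[t,2t]$. Hence
\begin{align*}
 \frac1t\int_t^{2t}\big(2b_\tau(x)-\calW_\tau(x)\big)d\tau&=\frac2t\int_t^{2t}b_\tau(x)\,d\tau-2\calN_{2t}(x)+\calN_t(x)\\
 &=\log V(x,\sqrt t)+o(1).
\end{align*}
By Proposition \ref{prop:mono}, the left-hand side has a limit in $[-\infty,\infty)$ as $t\to0$.
\end{proof}

\begin{prop}\label{prop:zero}
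We have $\calH^\sigma(\calR_n\setminus\calR_n^*)=0$ for every $\sigma>\max\{n-2,0\}$.
\end{prop}

\begin{proof}
We may assume that $\sigma=n-2+3\alpha$ with $0<\alpha\leq1$. Let $E_j$ be the set of $y\in\calR_n$ such that $\theta(y)=0$ and
\[
 m(B_s(y))\geq j^{-1}(s/r)^{n+\alpha}m(B_r(y))\quad\text{for all }0<s\leq r\leq1/j.
\]
At a point of $\calR_n$ the ratio $m(B_{2r})/m(B_r)$ tends to $2^n$. By Proposition \ref{prop:exist}, we therefore have $\calR_n\setminus\calR_n^*=\bigcup_jE_j$.

Fix $x\in E_j$ and $r_i\to0$, and apply Lemma \ref{lem:good} to \eqref{eq:blowup}. For large $i$, each $y\in E_j\cap B^{d_i}_1(x)$ violates \eqref{eq:good}, because $\theta(y)=0$. Also $m_i(B^{d_i}_1(y))\geq\omega_n/2$. So there is $s=s(y)\in(0,1]$ with
\[
 \int_{B^{d_i}_s(y)}w_i\,dm_i>s^{2\alpha-2}m_i(B^{d_i}_s(y))\geq\frac{\omega_n}{2j}\,s^\sigma.
\]
By the $5r$-covering lemma, the Hausdorff content satisfies
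\[
 r_i^{-\sigma}\,\calH^\sigma_\infty(E_j\cap B_{r_i}(x))\leq Cj\int_{B^{d_i}_2(x)}w_i\,dm_i\longrightarrow0.
\]
For any set $E$, however, $\limsup_{r\to0}r^{-\sigma}\calH^\sigma_\infty(E\cap B_r(x))>0$ at $\calH^\sigma$-almost every $x\in E$ \cite[2.10.19]{Fed}. Thus $\calH^\sigma(E_j)=0$.
\end{proof}

Together with Theorem \ref{thm:structure}, this proves Theorem \ref{thm:regular} except for the sharpness, which is shown below.

\section{Examples}

A complete weighted $n$-manifold $(M,g,e^{-W}\mathrm{vol}_g)$ is $\RCD^*(0,N)$ if
\[
 \Ric_N:=\Ric+\Hess W-\frac{dW\otimes dW}{N-n}\geq0.
\]
Our first example is a slowly varying warped product, of the kind used in \cite{CC1,Men,HNW}.

\begin{prop}\label{prop:ex1}
For every $k\geq3$ there are an $\RCD^*(0,k+18)$ space $X$ of dimension $k+2$ and a point $x\in X$ such that $\R^k\in\Tan(X,x)$.
\end{prop}

\begin{proof}
Let $p=k-1\geq2$ and $N=k+18$. Put $t=\log r$, and let primes denote derivatives in $t$. On $(0,\infty)\times S^p\times S^2$ consider
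\[
 g=dr^2+r^2e^{-8\gamma}g_{S^p}+f^2g_{S^2},\qquad m=f^4\,\mathrm{vol}_g,\qquad(\log f)'=\gamma.
\]
The eigenvalues of $r^2\Ric_N$ in the directions of $\partial_r$, $S^p$ and $S^2$ are
\begin{align*}
 &6\gamma-3\gamma^2+(4p-6)\gamma'+4p\gamma''-16p(\gamma')^2,\\
 &(p-1)(e^{8\gamma}-1)-6\gamma+(8p-4+24\gamma)\gamma'+4\gamma''-16p(\gamma')^2,\\
 &r^2f^{-2}-\gamma'-\gamma(p-1+6\gamma-4p\gamma').
\end{align*}
Suppose that
\begin{equation}\label{eq:adm}
\begin{gathered}
 0<\gamma\leq\tfrac32,\qquad-\epsilon\gamma\leq\gamma'\leq2\gamma,\qquad\gamma''\geq-\epsilon\gamma,\\
 (\gamma')^2\leq\epsilon\gamma,\qquad\gamma f^2\leq\epsilon r^2.
\end{gathered}
\end{equation}
Then the eigenvalues are at least $(\frac32-C_p\epsilon)\gamma$, $(2-C_p\epsilon)\gamma$ and $(\epsilon^{-1}-C_p)\gamma$. Fix $\epsilon<1/2$ so that they are positive.

Put $\kappa:=(\log\gamma)'$. Choose a smooth $\gamma$ with values in $(0,3/2]$, with $\gamma=1$ for $t\geq0$ and $|\kappa|,|\kappa'|\leq\epsilon$, as follows. As $t$ decreases, $\gamma$ is alternately equal to $3/2$ on an interval $J_j$ and equal to $1/j$ on an interval $I_j$ of length $j$. Since $(\log(f/r))'=\gamma-1$, we can take the $J_j$ so long that $f/r\to0$ as $r\to0$. After multiplying $f$ by a small constant, \eqref{eq:adm} holds. Let $X$ be the completion, which adds one point $x$ at $r=0$.

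To see that $X$ is $\RCD^*(0,N)$, modify $\gamma$, and with it $f$, to the left of $I_j$. As $t$ decreases, let $\kappa$ rise from $0$ to $2$ over an interval of length $3/\epsilon$ with $|\kappa'|\leq\epsilon$, and then remain equal to $2$. On the modified part $\gamma\leq1/j$, and $\gamma f^2/r^2$ is at most $e^{6/\epsilon}$ times its value at the left end of $I_j$. So \eqref{eq:adm} still holds for large $j$. Near $r=0$ the new $\gamma$ is a multiple of $r^2$. Hence the metric and the weight extend smoothly to $\R^k\times S^2$. The diameter and the measure of the modified region tend to $0$, so these complete weighted manifolds converge to $X$.

Clearly $\Dim X=k+2$. Let $\log r_j$ be the midpoint of $I_j$. Over $I_j$ the radius of $S^p$ is $e^{-4/j}r$ and the radius of $S^2$ is $o(r)$. Thus $(X,d/r_j,x)$ converges to $\R^k$. The limit measure is a multiple of $\calL^k$ by the splitting theorem.
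\end{proof}

The second example is a time change of Euclidean space, in the sense of \cite{HS}.

\begin{prop}\label{prop:ex2}
For $N>n\geq3$ there is an $\RCD^*(0,N)$ space of dimension $n$ with $\dim_H(\calR_n\setminus\calR_n^*)=n-2$.
\end{prop}

\begin{proof}
Let $c:=(n-2)(N-2)/(N-n)$. On $\R^n$, the metric $e^{2\phi}g_E$ with the measure $e^{2\phi}\calL^n$ has $W=(n-2)\phi$. The formulas for a conformal change give
\[
 \Ric_N=-(\Delta_E\phi)\,g_E-c\,d\phi\otimes d\phi.
\]
This is nonnegative when $e^{c\phi}$ is superharmonic.

Let $\Sigma\subset\R^n$ be a round $(n-2)$-sphere, and put
\[
 U(x):=1+\int_\Sigma|x-y|^{2-n}\,d\calH^{n-2}(y).
\]
This function is superharmonic, and near $\Sigma$ it equals $-a\log\mathrm{dist}(\cdot,\Sigma)+O(1)$ with $a>0$. Composing $U$ with smooth concave nondecreasing truncations gives smooth superharmonic functions $U_j\geq1$ increasing to $U$. Taking $e^{c\phi}=U_j$, we obtain $\RCD^*(0,N)$ spaces. Their distances increase and satisfy
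\[
 |x-y|\leq d_j(x,y)\leq C'|x-y|\big(\log(2/|x-y|)\big)^{1/c}\qquad(0<|x-y|\leq1).
\]
Hence they converge to an $\RCD^*(0,N)$ space $(\R^n,d,U^{2/c}\calL^n)$. It is smooth outside $\Sigma$ and has dimension $n$.

Fix $x\in\Sigma$ and $R>0$, and put $\lambda:=(a\log(1/r))^{1/c}$. As $r\to0$, we have $U^{1/c}\geq(1-o(1))\lambda$ on the Euclidean ball of radius $Rr$ about $x$. For fixed $\delta>0$, we have $U^{1/c}=(1+o(1))\lambda$ at the points of this ball at distance at least $\delta r$ from $\Sigma$. Since $\Sigma$ has codimension two, a segment can be pushed out of the $\delta r$-neighborhood of $\Sigma$ at the cost of Euclidean length $O(\delta r)$. The normal segments needed at its ends have $d$-length $O(\delta\lambda r)$. It follows that
\[
 d(y,z)=\lambda\big(|y-z|+o(r)\big)
\]
uniformly on such balls. Their measure is $(1+o(1))\lambda^2\omega_n(Rr)^n$. Thus $x\in\calR_n$ and $V(x,\lambda r)=(1+o(1))\lambda^{2-n}\to0$. So $\calR_n\setminus\calR_n^*=\Sigma$. Since $d\geq d_E$, its Hausdorff dimension is at least $n-2$, and Proposition \ref{prop:zero} gives equality.
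\end{proof}

\end{document}
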